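# The colour-degree threshold for rainbow even cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be the least integer greater than 2 that does not divide $\ell$. For every even $\ell\ge4$, we show that the minimum colour degree forcing a rainbow $\ell$-cycle is $n/k+o(n)$. For $\ell\ne6$ it is $n/k+k/2$ up to an absolute additive constant. The main tool is that, for every $\ell\ge 4$, an oriented graph with minimum outdegree greater than $n/k$ has a closed walk of length $\ell$.

## 1. Introduction

The *colour degree* of a vertex in an edge-coloured graph $G$ is the number of colours on its edges, and $\delta^c(G)$ is the minimum colour degree. Let $t(n,\ell)$ be the largest $\delta^c$ of an $n$-vertex edge-coloured graph with no rainbow $C_\ell$. Let $\vec t(n,\ell)$ be the largest minimum outdegree $\delta^+$ of an $n$-vertex oriented graph with no directed $\ell$-cycle. Throughout, $k$ is the least integer greater than 2 that does not divide $\ell$.

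**Previous results.** The following are known for large $n$.

- Czygrinow, Molla, Nagle and Oursler [2] proved that $t(n,\ell)=\lfloor n/3+3/2\rfloor$ for even $\ell\geq 4$ not divisible by 3. For $6\mid\ell$ they proved $t(n,\ell)<(1/3-\alpha)n$, with a small absolute constant $\alpha>0$. They also showed that $\vec t(n,\ell)\le n/3$ for all $\ell\ge4$.
- Kelly, Kühn and Osthus [5] conjectured that minimum semidegree above $n/k$ forces a directed $\ell$-cycle. Grzesik and Volec [4] proved this with a corrected additive term. For outdegree, they obtained $\vec t(n,6)<0.251n$ and $\vec t(n,12)<0.2001n$ by computer-assisted flag algebra arguments.
- Grzesik, Jaworska and Kuc [3] determined the optimal outdegree bound when $3\mid \ell$ and $\ell>20k^2$. In particular, $\vec t(n,\ell)\le(n+k-2)/k$ in that range. They remark that their method could reach $\ell>180$, and they leave the short cycles open.

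For even $\ell$, a reduction in [2] transfers these outdegree bounds to $t(n,\ell)$, with an error of $o(n)$.

**New results.**

**Theorem 1.** Let $\ell\ge4$ be even.

(a) $t(n,\ell)=n/k+o(n)$.

(b) If $\ell\neq6$ and $n\ge n_0(\ell)$, then
$$\Big\lfloor \frac nk+\frac k2\Big\rfloor-2\;\le\; t(n,\ell)\;\le\;\Big\lfloor \frac nk+\frac k2\Big\rfloor+2 .$$

**Theorem 2.** Let $\ell\ge4$.

(a) Every $n$-vertex oriented graph with $\delta^+>n/k$ has a closed directed walk of length $\ell$.

(b) $\vec t(n,\ell)=n/k+o(n)$.

(c) If $6\mid\ell$, $\ell\ge18$ and $n\ge n_0(\ell)$, then $\vec t(n,\ell)\le(n+k-2)/k$.

The case $k=3$ follows from [2]. Theorems 1(a) and 2(b) settle the asymptotics for all lengths left open, including $6$ and $12$ and, for directed cycles, $9$. Theorem 1(b) is new for every $\ell\ge12$ divisible by 6. It shows that the second-order term grows with $k$, whereas in the directed problem it stays below 1. Theorem 2(c) extends the bound of [3] to short even cycles.

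We do not determine $t(n,\ell)$ exactly when $6\mid \ell$, and for $\ell=6$ we prove only the asymptotic statement.

## 2. Tools for closed walks

In Sections 2–4 we assume that $3\mid\ell$ and $\ell\geq 6$. Let $D$ be an oriented graph on $V$ with no closed walk of length $\ell$ and with all outdegrees equal to $d\ge1$. Then $D$ has no closed walk whose length divides $\ell$ or is less than $k$.

We write $\#S$ for cardinality and **$|S|=\#S/d$ for normalised size**, so every out-neighbourhood has size 1. Put $\nu=|V|$. We assume that $\nu\le k+0.01$ and that

**(H)** every nonempty proper subset $S\subset V$ contains a vertex $u$ with $|N^+(u)\cap S|\le|S|/k$.

Let $O_i(u)$ be the set of ends of walks of length exactly $i$ starting at $u$. Let $I_i(u)$ be the set of starts of such walks ending at $u$. Put $O_{\le t}(u)=O_1(u)\cup\dots\cup O_t(u)$, and define $I_{\le t}(u)$ likewise. Double counting gives $\sum_x|I_{\le t}(x)|=\sum_x|O_{\le t}(x)|$. In particular,
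$$\sigma(x)=|I_{\le2}(x)|-|O_{\le2}(x)|$$
has average zero.

When a vertex $x$ is fixed, we write $O_i=O_i(x)$ and $I_i=I_i(x)$. Let $\Gamma$ be the set of lengths of closed walks through $x$. It is closed under addition and does not contain $\ell$. If $O_i$ meets $I_j$, then $i+j\in\Gamma$.

**(T1)** For $1\le t<k$ we have $|O_{\le t+1}(u)|\ge1+(1-1/k)|O_{\le t}(u)|$.

To see this, apply (H) to $O_{\le t}(u)$, which does not contain $u$. This kind of estimate appears in [4], following Shen. It gives $|O_{\le t}(u)|\ge k(1-(1-1/k)^t)$ for $t\le k$. If $O_1(u)$ is acyclic, it contains a vertex with no out-neighbour in it. Then $|O_{\le2}(u)|\ge2$, and the recursion may be started from this value.

**(T2)** If $|O_{\le s}(u)|+|I_{\le t}|>\nu$, then $u\in I_2\cup\dots\cup I_{s+t}$, because the two sets intersect.

**(T3)** If $V=I_{\le q}$ and $1\le j\le\ell-q$, then $O_j$ is acyclic.

Indeed, a vertex on a cycle inside $O_j$ lies in $O_i$ for all $i\ge j$. It also lies in some $I_p$ with $p\le q$, which gives $\ell\in\Gamma$.

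**(T4)** If $6\mid\ell$, then every nonempty $S\subseteq V$ contains a vertex $u$ with $|O_3(u)\cap S|<|S|/2$.

Indeed, the relation $v\in O_3(u)$ then defines an oriented graph.

For the fixed vertex $x$ we also put
$$A=O_1,\qquad B=O_2\setminus A,\qquad Z=O_3,\qquad Y=O_3\cap O_4,\qquad b=|B|-1,$$
$$M(z)=N^-(z)\cap B,\qquad \beta(z)=|M(z)|.$$
The *mass* of a set $S$ is $\frac1d\sum_{z\in S}\beta(z)$. The mass of $V$ is $1+b$.

**(T5)** Suppose that $A$ is independent. Then $B=O_2$, and $\beta$ is positive exactly on $Z$. If $\beta(z)>b$, then $A\subseteq I_2(z)$, so $z\notin A$ and $z$ has no out-neighbour in $A$.

Indeed, for $y\in A$ the set $N^+(y)\subseteq B$ has size 1, so it meets $M(z)$. The last assertion holds because there are no closed walks of length 2 or 3.

## 3. The case $k=4$

If $k=4$ and $\sigma(x)\ge-0.01$, then (T1) gives $|I_{\le2}|\ge1.74$ and $|O_{\le3}(u)|\ge2.31$ for all $u$. So by (T2),
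$$V=I_2\cup I_3\cup I_4\cup I_5. \tag{1}$$

**Lemma 3.** If $k=4$, then $\nu\ge4$.

*Proof.* Suppose that $\nu<4$, and fix $x$ with $\sigma(x)\ge0$. By (1) and (T3), $A$ is acyclic. Hence $b\ge0$ and $|I_{\le2}|\ge2+b$.

The sets $A$ and $I_{\le2}$ are disjoint. Put $R=V\setminus(A\cup I_{\le2})$ and $r=|R|$. Then
$$r+b<1. \tag{2}$$
In particular, a vertex whose out-neighbours all lie in $A\cup R$ has an out-neighbour in $A$.

We will also use the following observation. Suppose that a set $H$ is disjoint from $A\cup M(z)$ and that $z$ has no out-neighbour in $A\cup H$. Then $A,H,M(z),N^+(z)$ are pairwise disjoint, so
$$\beta(z)+|H|<2. \tag{3}$$

**Case 1: $\ell$ is even and $A$ is independent.**

Since $6\notin\Gamma$, no arc goes from $Z$ to $I_2$. A vertex of $Z\setminus I_2$ also has no out-neighbour in $I_1$, so it has one in $A$. Hence $\beta\le b$ outside $I_2$, by (T5). Since $A$ is independent and disjoint from $I_2$, it also follows that $Z\cap A=\emptyset$.

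As $B\cap I_1=\emptyset$, we have $|I_2|\ge1+b-r>2b$. Choose $z\in I_2$ maximising $m=\beta(z)$. Put $H=I_2\setminus M(z)$ and $h=|H|$, so that $m+h>2b$.

The set $M(z)$ is disjoint from $Z$. Thus $\beta$ vanishes on $A\cup M(z)$, is at most $m$ on $H$, and is at most $b$ elsewhere. Counting mass gives
$$1+b\le mh+b(3-m-h),\qquad\text{that is,}\qquad(1-b)^2\le(m-b)(h-b).$$
Since $b<1$ and $m+h>2b$, both factors on the right are positive. The AM–GM inequality now gives $m+h\ge2$.

As $m>b$, the vertex $z$ lies in $Z$ and has no out-neighbour in $A$. It has none in $H\subseteq I_2$ either. This contradicts (3).

**Case 2: $\ell$ is even and $A'=A\cap O_2$ is nonempty.**

By (1) and $3,6\notin\Gamma$, we have $O_1\cap O_2\cap O_3=\emptyset$. Hence $N^+(y)\subseteq B\cap O_3$ for every $y\in A'$. Since $6\notin\Gamma$, we also have
$$N^+(Y)\subseteq O_4\cap O_5\subseteq A\cup R.$$

We first show that $Q=O_2\cap Y$ is empty. Note that $Q\subseteq B$. Let $w\in Q$. Then $N^+(w)\subseteq Y\cap(A\cup R)$, so $w$ has an out-neighbour $y\in A\cap Y$. This vertex satisfies $N^+(y)\subseteq O_2\cap(A\cup R)$. Thus $N^+(w)\cap N^+(y)$ lies in $Q$ and has size at least $1-r>b$. Since this holds for every $w\in Q$ and $D[Q]$ is oriented, $|Q|>2b$.

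Moreover, $y$ has an out-neighbour $y'\in A'$, and $N^+(y')$ misses a part of $B$ of size only $b$. So every $w\in Q$ satisfies
$$|O_3(w)\cap Q|\ge|Q|-b>|Q|/2.$$
This contradicts (T4). Hence $Q=\emptyset$.

Fix $y_0\in A'$ and put $B_0=N^+(y_0)$. Then $N^+(B_0)\subseteq Y$, so $Y\neq\emptyset$. Let $A^\circ$ be the set of vertices of $A$ with an out-neighbour in $B_0$.

We claim that $|A^\circ|\ge1-b$. Since $b<1$, we have $A'\subseteq A^\circ$. If some vertex lies in $A\setminus A^\circ$, its out-neighbours lie in $A'\cup(B\setminus B_0)$, so $|A'|\ge1-b$. The claim follows.

Also $A^\circ\cap Y=\emptyset$, since a vertex of this intersection would have an out-neighbour in $B_0\cap O_4\subseteq Q$.

By (2), the set $(A\setminus A^\circ)\cup R$ has size less than 1. So every $z\in Y$ has an out-neighbour in $A^\circ$, and hence a walk of length 2 to $B_0$. Thus $|O_3(z)\cap Y|\ge1$, and (T4) gives $|Y|>2$. The sets $A^\circ,B,Y$ are pairwise disjoint, so $\nu>4$, a contradiction.

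**Case 3: $\ell$ is odd.**

Now $\ell\ge9$, so $O_1,\dots,O_4$ are acyclic by (T3). By (T1) and (T2),
$$\{x\}\cup O_{\le3}\subseteq I_2\cup I_3\cup I_4.$$
Hence $4\in\Gamma$. Since $\ell$ is a sum of 4s and 5s, we have $5\notin\Gamma$. It follows that $A\subseteq I_3$, that $Z\subseteq I_3\cup I_4$, and that $O_2\cap I_3=\emptyset$. In particular, $A$ is independent.

By (T5), $A$ has mass at most $b$, so $Z_1=Z\setminus A$ has mass at least 1. Choose $z_1\in Z_1$ with $\beta(z_1)\ge1/|Z_1|$. Then
$$\beta(z_1)+|Z_1|\ge2. \tag{4}$$

If $\ell\ge15$, then $\ell$ is a sum of 4s and 7s, so $7\notin\Gamma$. Then $A\cup Z\subseteq I_3$, and this set is disjoint from $O_2\cup O_4$. So (3) applies to $z_1$ and $H=Z_1$, contradicting (4).

Let $\ell=9$. Since $Z\subseteq I_3\cup I_4$,
$$O_3\cap O_5\cap O_6=\emptyset. \tag{5}$$
Every vertex has an out-neighbour, so $O_2\cap O_4\cap O_5$ and $O_1\cap O_3\cap O_4$ are empty too. Thus $N^+(Y)$ avoids $B$, and $Y$ avoids $A$.

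As $5\notin\Gamma$, the set $Y$ also avoids $I_{\le2}$, so $Y\subseteq R$. A vertex of $B\cap Z$ would have all its out-neighbours in $Y$. Since $r<1$, we get $B\cap Z=\emptyset$.

From $|Z_1|\ge1/(1+b)\ge1-b$ we obtain $|A\cup B\cup Z|\ge3$. So every vertex has an out-neighbour in $A\cup B\cup Z$.

Next, $N^+(Y)$ avoids $Z$. Otherwise some vertex lies in $Y\cap O_5$. Its out-neighbours lie in $O_5\cap O_6$. They avoid $B$, they avoid $Z$ by (5), and they avoid $A\subseteq I_3$. This is impossible.

Hence every vertex of $Y$ has an out-neighbour in $A$, and $\beta\le b$ on $Y$.

Suppose that $Y=\emptyset$. Since $|Z_1|<2-b$, we have $\beta(z_1)>1/(2-b)\ge b$. So $z_1$ has no out-neighbour in $A\cup Z_1$, and (3) contradicts (4).

Suppose that $Y\ne\emptyset$. Then some out-neighbourhood avoids $B\cup Z$, so $|Z|<2-b$. Let
$$H=\{z:\beta(z)>b\}\subseteq Z\setminus(A\cup Y),\qquad h=|H|,\qquad m=\max\beta.$$
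Counting mass gives $1+b\le mh+b(2-b-h)$. Therefore
$$(m-b)h\ge1-b+b^2\ge(1-b/2)^2.$$
So $m>b$, and $m+h\ge2$ by AM–GM. A vertex $z$ with $\beta(z)=m$ has no out-neighbour in $A$. It has none in $H$, because $N^+(z)\cap Z\subseteq Y$. This contradicts (3). ∎

## 4. Larger $k$, and estimates for stability

**Lemma 4.** Suppose that $k=5$, or that $k=4$ and $\ell\ge18$ is even. Then every $x$ with $\sigma(x)\ge-0.01$ satisfies
$$\sigma(x)\le\nu-k-0.1\,(|O_2(x)|-1).$$

*Proof for $k=4$.* We use (1) and $1,2,3,6\notin\Gamma$.

Suppose that $4\in\Gamma$. For odd $a\le9$, the number $\ell-2a$ is a nonnegative multiple of 4. So $\Gamma\cap[1,9]=\{4,8\}$. By (1), the sets $O_1,\dots,O_4$ are pairwise disjoint. Also $I_{\le2}$ avoids $O_1\cup O_4$. Hence $\sigma(x)\le(\nu-2)-(2+b)$.

Suppose that $4\notin\Gamma$. Then $\Gamma\cap[1,7]\subseteq\{5,7\}$. So $O_1\cap O_2=\emptyset$ by (1), and $O_{\le2}\cap I_{\le2}=\emptyset$. Hence $\sigma(x)\le\nu-2(2+b)$.

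In both cases $b=|O_2|-1\ge0$, and the claim follows.

*Proof for $k=5$.* Since $12\mid\ell$, we may assume that $\ell=12$. By (T1), $|I_{\le2}|\ge1.79$ and $|O_{\le5}(u)|\ge3.36$ for all $u$. So $V=I_{\le7}$, and $O_1,O_2$ are acyclic.

Now (T1) gives $|I_{\le2}|\ge1.99$, and $|O_{\le4}(u)|\ge3.08$ for $u\in\{x\}\cup A$. Thus $\{x\}\cup A\subseteq I_{\le6}$. It follows that $5\in\Gamma$, that $\Gamma\cap[1,7]=\{5\}$, and that $A\subseteq I_4$. So $A$ is disjoint from $O_2$ and $O_3$. In particular, $A$ is independent.

The sets $A,B,I_{\le2}$ are pairwise disjoint. Let $R$ be the complement of their union. Its size is $r=\nu-4-2b-\sigma(x)$. The lemma asserts that $r+1.9b\ge1$. Suppose instead that
$$1-r>1.9b.$$
Then $r<1$ and $b<0.53$.

The set $Y$ avoids $A$, $I_1$ and $I_2$, so $Y\subseteq B\cup R$. Hence every vertex of $B\cap Z$ has an out-neighbour in $B\cap Z$. As $B$ is acyclic, $B\cap Z=\emptyset$.

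It follows that $Z\subseteq I_2\cup R$. So every vertex of $B$ has an out-neighbour in $I_2$. Thus $B\subseteq I_3$, and $B\cap O_4=\emptyset$.

Put $H=\{z:\beta(z)>b\}$, $L=Z\setminus H$ and $T=N^+(H)\subseteq O_4$. The set $H$ is nonempty. Otherwise counting mass gives $1+b\le b(3.01-b)$, which fails for $b<0.53$.

By (T5), and since there are no closed walks of length 3 or 4, neither $T$ nor $N^+(T)$ meets $A$. Also $N^+(T)\subseteq O_5$ avoids $I_{\le2}$. So every $v\in T$ satisfies
$$|N^+(v)\cap B|\ge1-r>0.$$
Since $B\cap O_4=\emptyset$, this implies $v\notin Z$. Therefore $A,B,Z,T$ are pairwise disjoint, and
$$|Z|+|T|+b\le3.01,\qquad |T|\ge1. \tag{6}$$

The mass of $L$ is at most $b|L|$. By averaging, every $v\in T$ has an out-neighbour $y_v\in B$ with $|N^+(y_v)\cap L|\le b|L|/(1-r)\le|L|/1.9$. Hence
$$|N^+(y_v)\cap H|\ge1-|L|/1.9. \tag{7}$$
So $|O_3(z)\cap H|\ge1-|L|/1.9$ for all $z\in H$. By (T4), $1<|L|/1.9+|H|/2$, and therefore $|Z|>1.9$.

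Now (6) gives $b<0.11$, $|T|<1.11$ and $|Z|\le2.01$. From $1+b\le(1+b)|H|+b|L|$ we get $|H|>0.7$, and so $|L|<1.31$.

Choose $v\in T$ with $|N^-(v)\cap H|\ge|H|/|T|\ge0.9|H|$. There is no directed triangle, so $|N^+(y_v)\cap H|\le0.1|H|$. Then (7) gives $1\le0.201+1.31/1.9<1$, a contradiction. ∎

The next proof sharpens the method of [3].

**Lemma 5.** If $k\ge7$, there is a vertex $x$ such that $O_i\cap O_j=\emptyset$ whenever $1\le i<j\le k+1$ and $j-i<k$.

*Proof for $k\ge8$.* By (T1), $|O_{\le k-2}(u)|\ge k(1-e^{-3/4})>\nu/2$ for all $u$. Choose $x$ with $|I_{\le k-2}|>\nu/2$. Then $V=I_{\le2k-4}$.

A vertex of $O_i\cap O_j$ would give elements $a<a'\le3k-3$ of $\Gamma$ with $a'-a<k$. Their greatest common divisor is less than $k$, so it divides $\ell$. By Sylvester's theorem, every multiple of $\gcd(a,a')$ that is at least $(a-1)(a'-1)$ is a sum of $a$'s and $a'$'s. So $\ell\in\Gamma$, a contradiction, provided that
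$$\ell\ge(3k-5)(3k-4). \tag{8}$$
Here $k$ is a prime power and $\ell\ge\operatorname{lcm}(1,\dots,k-1)$. This lcm is 420 for $k=8$, is 840 for $k=9$, and is at least $2^{k-1}$ for $k\ge11$ by [7]. So (8) holds.

*Proof for $k=7$.* We may assume that $\ell=60$. Choose $x$ with $|I_{\le4}|\ge|O_{\le4}|\ge3.22$. Since $|O_{\le6}(u)|\ge4.22$ for all $u$, we have $V=I_{\le10}$.

By (T3) and (T1), every $u\in X=\{x\}\cup O_{\le8}$ satisfies $|O_{\le4}(u)|\ge3.32$ and $|O_{\le5}(u)|\ge3.85$. So $X\subseteq I_{\le9}$, and $\Gamma$ contains 7, 8 or 9.

The set $\Gamma$ contains no divisor of 60. Moreover,
$$60=4\cdot7+4\cdot8=6\cdot7+2\cdot9=7\cdot7+11=3\cdot7+3\cdot13=4\cdot7+2\cdot16,$$
$$60=3\cdot8+4\cdot9=2\cdot8+4\cdot11=8+4\cdot13=4\cdot8+2\cdot14=3\cdot9+3\cdot11.$$
Hence either $\Gamma\cap[1,16]$ is $\{7,14\}$ or $\{8,16\}$, or else $\Gamma\cap[1,13]\subseteq\{9,13\}$.

In each case, distinct elements of $\Gamma\cap[1,13]$ differ by at least 4. So $O_1,\dots,O_4$ are pairwise disjoint, and $|I_{\le4}|\ge4$. By (T2), $X\subseteq I_{\le8}$. This excludes the third case, and the lemma follows in the other two. ∎

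**Proof of Theorem 2(a).** For $k=3$, apply the bound $\vec t(n,\ell)\le n/3$ of [2] to a large balanced blow-up of the given graph.

For $k\ge4$, take a counterexample with the fewest vertices, and delete arcs until all outdegrees equal $\delta^+$. Then $\nu<k$, and (H) holds by minimality. For $k=4$ this contradicts Lemma 3. For $k=5$ it contradicts Lemma 4, applied to a vertex with $\sigma(x)\ge0$. For $k\ge7$, Lemma 5 gives $k$ disjoint sets of size at least 1, again a contradiction. ∎

## 5. From walks to cycles

From now on, asymptotic notation refers to $n\to\infty$ with $\ell$ fixed, and is uniform over vertices. Digraphs may contain opposite arcs.

We use a standard consequence of the directed regularity lemma [1] and the counting lemma; compare [2, 3].

**Removal.** If a digraph $D$ has $o(n^\ell)$ directed $\ell$-cycles, then deleting $o(n^2)$ arcs destroys all closed walks of length $\ell$. After deleting $o(n)$ vertices as well, the minimum outdegree is at least $\delta^+(D)-o(n)$.

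For even $\ell$, the resulting digraph is automatically oriented.

We also use two constructions from [6, 2].

- The *head colouring* of an oriented graph colours each arc by its head. Its rainbow cycles are exactly the directed cycles.
- An *associated digraph* of an edge-coloured graph is obtained by choosing, at each vertex, one edge of each colour present there and directing it outwards. It has $\delta^+=\delta^c$, and the arcs leaving any vertex have distinct colours.

An associated digraph has the following property.

**(R)** Fix an orientation of $C_\ell$ and two of its arcs with different heads. In only $O(n^{\ell-1})$ copies do these two arcs have the same colour.

Indeed, one of the two heads is not an end of the other arc, and that head is determined by the remaining vertices.

**Proof of Theorems 1(a) and 2(b).** The lower bounds come from the balanced blow-up of the directed $k$-cycle and its head colouring. The upper bound in 2(b) follows from Removal and Theorem 2(a). If $G$ has no rainbow $C_\ell$, then by (R) an associated digraph has $O(n^{\ell-1})$ directed $\ell$-cycles. The same argument therefore gives 1(a). ∎

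**Lemma 6 (stability).** Let $6\mid\ell$ and $\ell\ge12$. Suppose that a digraph has $\delta^+\ge n/k$ and $o(n^\ell)$ directed $\ell$-cycles. Then there are disjoint sets $U_i$ $(i\in\mathbb Z_k)$, each with $n/k+o(n)$ vertices, with the following property. Every $u\in U_i$ sends arcs to all but $o(n)$ vertices of $U_{i+1}$, and receives arcs from all but $o(n)$ vertices of $U_{i-1}$.

*Proof.* Apply Removal and make all outdegrees equal. We are now in the setting of Section 2 with $\nu\le k+o(1)$, and (H) holds by Theorem 2(a).

It suffices to find sets $A_0,\dots,A_k$ of normalised size at least 1 such that:

- $A_i\cap A_j=\emptyset$ for $0<j-i<k$;
- $|N^+(u)\setminus A_{i+1}|=o(1)$ for all $u\in A_i$ and $i<k$.

Indeed, all these sets then have size $1+o(1)$, and $A_k$ differs from $A_0$ by $o(1)$. So almost all arcs between cyclically consecutive sets are present, and we finish by deleting $o(n)$ atypical vertices.

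For $k\ge7$, take $A_i=O_{i+1}$ from Lemma 5.

For $k\le5$, Lemma 4 gives $\sigma(x)\le o(1)$ for all $x$. Since $\sigma$ has average zero, all but $o(n)$ vertices satisfy $\sigma(x)\ge-o(1)$. By Lemma 4 again, these vertices satisfy $|O_2(x)|\le1+o(1)$.

Choose a walk $x_0,\dots,x_{k+1}$ of such vertices, and put $A_i=N^+(x_i)$. For $i\le k$ and $u\in A_i$, both $N^+(u)$ and $A_{i+1}$ lie in $O_2(x_i)$. So they differ by $o(1)$.

Suppose that $A_i$ meets $A_j$, where $j\le k$ and $0<j-i<k$. Then $A_{i+1}$ and $A_{j+1}$ differ by $o(1)$. Hence almost all arcs along $A_{i+1}\to\dots\to A_j\to A_{i+1}$ are present. This gives a closed walk of length $\max(2,j-i)<k$, which is impossible. ∎

## 6. The upper bound in Theorem 1(b)

By [2], we may assume that $6\mid\ell$ and $\ell\ge12$. We need two further tools. The first is from [4].

**(K)** Let $E_1,\dots,E_m$ be subsets of a nontrivial subgroup $W$ of $\mathbb Z_k$, each containing 0. If $\ell\notin E_1+\dots+E_m$, then $\sum_j(\#E_j-1)\le\#W-2$.

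To see this, note that $k$ is a power of a prime $p$, and $k/p$ divides $\ell$. So $\ell$ lies in every nontrivial subgroup of $\mathbb Z_k$. The sumset contains 0 but not $\ell$, so its stabiliser is trivial. By Kneser's theorem it has at least $1+\sum_j(\#E_j-1)$ elements. It also has at most $\#W-1$.

**(Sun)** For fixed $p$ and $q$, every sufficiently large family of $p$-tuples, each with distinct entries, contains $q$ tuples with the following property. Each coordinate is either constant, or has entries that occur nowhere else in these tuples.

This follows from the Erdős–Rado sunflower lemma, followed by pigeonholing on the positions of the kernel elements.

Suppose that, for infinitely many $n$, there is a graph $G$ with colouring $c$, with no rainbow $C_\ell$, and with
$$\delta:=\delta^c(G)>n/k+k/2+2. \tag{9}$$
Let $D$ be an associated digraph. Take the sets $U_i$ from Lemma 6, and let $U$ be their union. Removing $o(n)$ vertices from $U$ preserves the conclusion of that lemma, and we will do so several times.

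### Step 1: primary colours

The notion of a primary colour comes from [2]. Consider triples $(y,y',u)$ with $u\in U_i$ and $y,y'\in U_{i-1}$, where $yu$ and $y'u$ are arcs of different colours.

By going backwards through the classes, each triple extends to $\Omega(n^{\ell-3})$ cycles formed by two directed paths of length $\ell/2$ from a common vertex to $u$. None of these cycles is rainbow, so by (R) there are $O(n^2)$ triples.

Remove $o(n)$ vertices from $U$ so that each remaining $u$ is the last entry of only $o(n^2)$ triples. Then every $u\in U_i$ has a colour $\kappa(u)$ such that all but $o(n)$ vertices of $U_{i-1}$ send an arc of colour $\kappa(u)$ to $u$.

The arcs leaving a vertex have distinct colours, so $\kappa$ is injective on each $U_i$. In particular, $\kappa$ takes each value at most $k$ times on $U$.

### Step 2: jumps

For each vertex $v$ of $G$, choose $f(v)\in\mathbb Z_k$ such that $v$ has $\Omega(n)$ out-neighbours in $U_{f(v)+1}$. Take $f=i$ on $U_i$.

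**(C)** Let $u\in U$, $v\ne u$, and $2\le t\le\ell$ with $t\equiv f(u)-f(v)\pmod k$. Then there is a rainbow path of length $t$ from $v$ to $u$ whose last edge has colour $\kappa(u)$. Its inner vertices and its other colours can be chosen to avoid any given set of size $O(1)$.

To build the path, move greedily through the classes. Each step has $\Omega(n)$ choices with distinct colours. The condition on the last edge excludes only $o(n)$ choices of the penultimate vertex.

A *jump* is an ordered edge $uv$ of $G$ with $u\in U$ and $c(uv)\ne\kappa(u)$. Its *defect* is $f(u)+1-f(v)\in\mathbb Z_k$, and it is *defective* if this is nonzero. Its *support* is $\{u,v,\kappa(u),c(uv)\}$, where vertices and colours are regarded as different objects. Jumps are *disjoint* if their supports are disjoint.

**(J1)** If $\ell\ne12$, no family of disjoint defective jumps has total defect $\ell$.

By (K), it suffices to consider at most $k-1$ jumps $u_jv_j$. Using (C), join each $v_j$ to $u_{j+1}$, cyclically, by a path of length $t_j\in[2,k+1]$. This gives a rainbow cycle whose length $\sum_j(1+t_j)$ is congruent to the total defect, and hence to $\ell$.

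The length is at most $(k-1)(k+2)$, which is less than $\ell+k$. For $k=4,5,7$ this holds because $\ell\ge18,24,60$ respectively, and for $k\ge8$ it follows from (8). So the length is at most $\ell$. Increasing one $t_j$ by a multiple of $k$ gives a rainbow $C_\ell$, a contradiction.

**(J2)** There are no $k-1$ disjoint defective jumps whose tails lie in a single class $U_i$.

For $\ell\ne12$, this follows from (J1) and (K). For $\ell=12$, each jump together with its connecting path has length 3, 4, 6 or 7, determined by its defect. Any four such numbers contain a subfamily with sum 7 or 12. Since $k=5$, either sum gives a rainbow $C_{12}$ as above.

### Step 3: the cases $k=4$ and $k=5$

Fix $i_0$ with $\#f^{-1}(i_0+1)\le n/k$. By (9), every $u\in U_{i_0}$ is the tail of more than $k/2+1$ defective jumps with distinct heads and distinct colours.

**(Sel)** Let $m$ be fixed. Suppose that $\Omega(n)$ vertices $u\in U_{i_0}$ each have $m$ prescribed jumps with distinct heads and distinct colours. Then some $m$ of the prescribed jumps are disjoint.

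Apply (Sun) to the tuples $(u,\kappa(u),v_1,c(uv_1),\dots,v_m,c(uv_m))$. The first two coordinates are not constant. Take the $j$th jump from the $j$th tuple.

For $k\le5$, (Sel) with $m=k-1$ contradicts (J2). From now on $k\ge7$.

### Step 4: eliminating reversals

A *reversal* is a pair of jumps $uv,u'v$ for which $\kappa(u),\kappa(u'),c(uv),c(u'v)$ are all distinct. Its *ends* are $u$ and $u'$, and its support is the union of the two supports.

Given a reversal, take a new vertex in any class $U_j$ and join it to $u$ and to $u'$ by (C). This gives a rainbow cycle of length congruent to
$$2+f(u)+f(u')-2j \pmod k.$$
If a jump is disjoint from the reversal, we may also route one of the two paths through it. This adds its defect to the residue. These cycles can be taken of length at most $3k+6\le\ell$, and they can be lengthened by multiples of $k$.

Since $j$ is arbitrary and $\ell$ is even, a reversal can exist only if $k$ is even and $f(u)+f(u')$ is odd. In that case every jump disjoint from it has even defect.

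We claim that any family of reversals with pairwise disjoint pairs of ends has size $O(1)$. Otherwise $k$ is even, and we apply (Sun) with $q=k+1$ to the tuples
$$(u,u',\kappa(u),\kappa(u'),v,c(uv),c(u'v)).$$
The first four coordinates are not constant, so the set $K$ of constant entries has at most three elements. A jump whose support avoids $K$ is disjoint from one of these $k+1$ reversals, so it has even defect.

All but $O(1)$ vertices of $U_{i_0}$ have at least $k/2-1$ defective jumps that avoid $K$ and have distinct heads and colours. By (Sel), there are $k/2-1$ disjoint jumps with nonzero even defects. By (K) with $W=2\mathbb Z_k$, some of them have total defect $\ell$. This contradicts (J1) and proves the claim.

Remove from $U$ the ends of a maximal such family. There are now **no reversals**.

### Step 5: the defects of each colour

By (J1) and (K), a maximal family of disjoint defective jumps has at most $k-2$ members. Let $F$ be the union of their supports. Remove from $U$ all $u$ with $u\in F$ or $\kappa(u)\in F$. Then shrink the classes $U_i$ to a common cardinality $N=n/k+o(n)$. Every defective jump now has its head or its colour in $F$.

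Call a vertex $v$ *large* if it is the head of more than $4k$ jumps. We claim that every large $v$ has a colour $\alpha$ such that each jump $uv$ satisfies
$$c(uv)=\alpha\qquad\text{or}\qquad\kappa(u)=\alpha.$$

Choose five jumps into $v$ whose tails have distinct primary colours. If two of them have different colours, then the colour of one is the primary colour of the other's tail, since there are no reversals. This can account for at most five of the ten pairs. Hence three of the jumps have a common colour $\alpha$. A jump $uv$ with $\alpha\notin\{c(uv),\kappa(u)\}$ would form a reversal with one of these three. This proves the claim.

Every $v\in U$ is large, and its colour $\alpha$ must be $\kappa(v)$. For large $v\notin U$, define $\kappa(v)=\alpha$. Call a jump $uv$

- *plain* if $v$ is large and $c(uv)=\kappa(v)$;
- *twin* if $v\in U$ and $\kappa(u)=\kappa(v)$.

Every jump into $U$ is plain or twin. Every vertex is the head of at most $4k$ non-plain jumps. By the property of $F$, it follows that
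$$\text{all but }O(1)\text{ defective jumps use one of }O(1)\text{ colours.} \tag{10}$$

For each colour $\alpha$, let $E_\alpha$ consist of 0 and of all $e\in\mathbb Z_k$ such that at least $\sqrt n$ vertices are tails of jumps with colour $\alpha$ and defect $e$. By (10), only $O(1)$ of these sets differ from $\{0\}$. We claim that
$$\sum_\alpha(\#E_\alpha-1)\le k-2. \tag{11}$$

Otherwise (K) gives distinct colours $\alpha_j$ and nonzero $e_j\in E_{\alpha_j}$ with $\sum_je_j=\ell$. For each $j$ independently, choose a jump $u_jv_j$ of colour $\alpha_j$ and defect $e_j$, with $u_j$ uniform among the available tails.

With probability $1-o(1)$, all the colours $\alpha_j$ and $\kappa(u_j)$ are distinct, and no tail is a vertex of another chosen jump. The heads are then distinct too, because there are no reversals. So the jumps are disjoint, contradicting (J1).

### Step 6: counting

Give weight $1/N$ to each arc of $D$ that is a jump. The total weight is at least $k(\delta-1)$. The arcs of any one colour have total weight at most $k$.

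For a twin arc $uv$, put $a=f(v)-f(u)$, which is nonzero. The arc has defect $1-a$. Its reverse $vu$ is also a jump, and has defect $1+a$. Each tail has at most one twin arc for each value of $a$.

Discard the following arcs.

1. Arcs that are neither plain nor twin. Their heads lie outside $U$, and there are at most $4k$ per head. Their weight is $o(1)$.
2. Twin arcs with $a=-1$ or $2a=0$. Their weight is at most $2k$.
3. Arcs $uv$ whose defect is not in $E_{c(uv)}$, and twin arcs whose reverse has defect not in $E_{c(uv)}$. By (10) there are $O(\sqrt n)$ of these, so their weight is $o(1)$.
4. Arcs of each colour $\alpha$ with $\#E_\alpha\ge3$. For each such colour, the weight is at most $k\le\frac k2(\#E_\alpha-1)$.

Every remaining twin arc has defect 0. Otherwise $0$, $1-a$ and $1+a$ would be three distinct elements of $E_{c(uv)}$.

Let $\mu(v)$ be the remaining weight entering $v$. The arcs of defect 0 into $v$ come from a single class, so they have weight at most 1. Any other remaining arc into $v$ is plain, and its defect is the unique nonzero element of $E_{\kappa(v)}$. These arcs also come from a single class.

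So $\mu(v)\le2$. If $\mu(v)>1$, then $\#E_{\kappa(v)}=2$ and $\mu(v)-1\le\mu(v)/2$.

At each vertex, the non-plain arcs have weight $O(1/n)$. Hence, for each colour $\alpha$, the vertices with $\kappa(v)=\alpha$ and $\mu(v)>1$ satisfy $\sum\mu(v)\le k+o(1)$. Therefore
$$\sum_v\mu(v)\le n+\frac k2\,\#\{\alpha:\#E_\alpha=2\}+o(1).$$
Adding back the discarded weight and using (11), we obtain
$$k(\delta-1)\le n+2k+\frac k2(k-2)+o(1).$$
Thus $\delta\le n/k+k/2+2+o(1)$. The two sides of (9) differ by at least $1/(2k)$, so this is a contradiction. ∎

**Proof of Theorem 2(c).** Let $D$ be an oriented graph with $\delta^+\ge n/k$ and no directed $\ell$-cycle. Give it the head colouring, and use $D$ itself in place of the associated digraph.

Steps 1 and 2 apply. The jumps are exactly the arcs with tail in $U$, and there are no reversals. Step 5 uses only the absence of reversals and (J1), so (10) and (11) hold.

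After discarding $O(\sqrt n)$ jumps, the jumps into $v$ come from at most $\#E_v$ classes. Hence
$$k\delta^+\le\sum_v\#E_v+o(1)\le n+k-2+o(1).$$
Since $k\delta^+$ is an integer, the result follows. ∎

## 7. The lower bound in Theorem 1(b)

For $k\le5$, the head colouring of a balanced blow-up of the directed $k$-cycle has $\delta^c\ge\lfloor n/k\rfloor+1$. This is enough.

For $k\ge7$, we adapt the shortcut vertices of [3, 4]. The new point is that about $k/2$ shortcut vertices can share one colour, and a rainbow cycle can then use only one of them.

First choose units $e_1,\dots,e_s$ of $\mathbb Z_k$ such that no subfamily has sum $\ell$.

- If $k\ne8$, put $e=(k+1)/2$ for odd $k$, and $e=3$ for even $k$ (so $k\ge16$). Write $\ell\equiv\rho e\pmod k$ with $1\le\rho\le k-1$. Take $\rho-1$ copies of $e$ and $k-\rho-1$ copies of $-e$. Then $s=k-2$.
- If $k=8$, then $\ell\equiv4\pmod 8$. Take $1,-1,-1,-1$, so that $s=4$.

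Put $P_j=\{2ie_j:0\le i<\lceil k/2\rceil\}$. Then $P_j\cup(P_j+e_j)=\mathbb Z_k$.

Distribute $n-s\lceil k/2\rceil$ ordinary vertices as evenly as possible among classes $V_i$ $(i\in\mathbb Z_k)$. Give each ordinary vertex its own label. For each $j$ and each $p\in P_j$, add to $V_p$ a vertex $v_{j,p}$ with the label $\star_j$.

Include all arcs from $V_i$ to $V_{i+1}$. Also include an arc to $v_{j,p}$ from every vertex of $V_{p-1+e_j}\setminus\{v_{j,p}\}$. Colour each arc with the label of its head.

*The digraph is oriented.* Each arc increases the class index by 1 or by $1-e_j$. For $k\ne8$, two such increments sum to $2$, $2\pm e$ or $2\pm2e$, and none of these is 0 modulo $k$. For $k=8$, the increments are 0, 1 and 2. So opposite arcs would lie inside one class, but all arcs inside a class have the same head.

*There is no rainbow $C_\ell$.* The arcs of a rainbow cycle have distinct heads, so the cycle is directed. It uses each colour $\star_j$ at most once. Its length is therefore congruent modulo $k$ to the sum of a subfamily of $e_1,\dots,e_s$, and so is not $\ell$.

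*The colour degrees are large.* A vertex of $V_i$ sees the labels of all ordinary vertices of $V_{i+1}$. It also sees every $\star_j$, because $i+1\in P_j\cup(P_j+e_j)$ and every vertex sees its own label on its incoming arcs. Hence
$$\delta^c\ge\Big\lfloor\frac{n-s\lceil k/2\rceil}{k}\Big\rfloor+s=\Big\lfloor\frac{n+s\lfloor k/2\rfloor}{k}\Big\rfloor\ge\Big\lfloor\frac nk+\frac k2\Big\rfloor-2.$$
This completes the proof of Theorem 1. ∎
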